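\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}

\begin{document}
\begin{frontmatter}

\title{Many coherent electrons. Coordinates and momenta from the electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the coordinates and momenta of any number $N$ of coherent electrons are determined exactly by their electromagnetic field, for any spin state and any overlap of the packets. For free packets of common known width an explicit inversion by the multipole moments of order up to $N$ is obtained. This order is the least possible, and the error estimate has the optimal exponent $1/N$. If the widths are unknown and unequal, order $3N-2$ determines the trajectories. For non-degenerate configurations order $2N^2-N$ at a single instant is sufficient, whatever the interaction. The last two bounds are attained by the electron pair.
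\end{abstract}

\end{frontmatter}

\section{Introduction}

Antisymmetrized products of Gaussian packets are the states of a many-electron system that are closest to the classical ones. Each packet is labelled by a coordinate and a momentum. These labels are not mean values of operators of individual electrons, because all identical particles have the same mean coordinate and the same mean momentum. When the packets overlap, the labels cannot be read from the maxima of the density either. Thus one has to ask which measurable quantities determine them.

Usenko and Cherkashyna proposed to use the electromagnetic field for this purpose, Ref.~\cite{UC,CU}. They calculated the quadrupole and magnetic moments of a singlet or triplet pair of packets with common width. They expressed the relative coordinate through the quadrupole moment in the limit of vanishing overlap, and the relative momentum in the opposite limit. Intermediate overlap, uniqueness of the answer and larger numbers of electrons were left open.

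Mean values in antisymmetrized Gaussian states are well studied in fermionic molecular dynamics, Ref.~\cite{FS}, and the phase space of such states is described in Ref.~\cite{HILL}. Quadrupole and magnetic moments of one-electron packets, including superpositions of two Gaussians, are found in Ref.~\cite{KZ}, where measurement of the field is suggested as a means of tomography. Reconstruction of many-body density matrices from full phase-space correlations is considered in Ref.~\cite{YWC}. Such data are much richer than the distant mean field, which contains only harmonic moments of the one-particle density and current.

Classical point sources can be recovered algebraically from harmonic moments, see Ref.~\cite{EH,NA}, and Ref.~\cite{Ohe} for moving sources. For coherent electrons there is an additional difficulty. Exchange adds $N(N-1)$ interference terms, and their weights depend on all the unknown labels and on the unknown spin state.

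The goal of this work is the exact solution of the inverse problem for arbitrary $N$. The main observation is that the multipole moments are polynomials in time, and that at one complex instant all exchange terms cancel. This gives an explicit inversion with the least possible multipole order (Result~1) and an error bound independent of the overlap (Result~2). Then we remove the knowledge of the widths (Result~3) and the assumption of free motion (Result~4). For the pair we obtain exact formulae in place of the limiting ones (Result~5), and we show that the two moments used in Ref.~\cite{UC} are not sufficient by themselves.

Several tools are borrowed. The description of a Gaussian packet as a source at a complex point comes from optics, Ref.~\cite{Des}. So do the off-diagonal expansion over coherent states, Ref.~\cite{DG}, and the extraction of normally ordered moments from quadratures, Ref.~\cite{Ri,Wu}. Polynomials that vanish at all sources but one are the usual device of Prony-type methods, Ref.~\cite{EH,NA}. To our knowledge, the reconstruction results for identical particles given below are new.

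\section{Electromagnetic field of single coherent electron}

As in Ref.~\cite{UC}, the electrons are nonrelativistic and the mean field is given by the quasistatic potentials
\begin{equation}
\varphi(\vec r)=e_0\int\frac{\rho(\vec r\,')\,d^3r'}{|\vec r-\vec r\,'|},\qquad
\vec A(\vec r)=\frac{e_0}{c}\int\frac{\vec\jmath\,(\vec r\,')\,d^3r'}{|\vec r-\vec r\,'|},
\end{equation}
where $\rho$ and $\vec\jmath$ are the particle density and current. Scalar products of complex vectors are bilinear, a bar denotes complex conjugation, and $|\vec\zeta\,|$ is the Hermitian length.

\subsection{Wave function of single coherent electron}

A coherent electron is described by its width $\sigma$, its culmination moment $t_0$ (the instant of least width), and its classical trajectory $\vec R(t)=\vec r_0+(t-t_0)\vec p_0/m$. We put
\begin{equation}\label{sz}
\tau=\frac{2m\sigma^2}{\hbar},\qquad s=t_0+\ii\tau,\qquad
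\vec\zeta=\vec R(s)=\vec r_0+\ii\,\frac{2\sigma^2}{\hbar}\,\vec p_0 .
\end{equation}
The free Gaussian packet with these parameters is
\begin{equation}\label{psi}
\psi(\vec r,t)=\frac{\rm const}{(t-s)^{3/2}}
\exp\left(\frac{\ii m(\vec r-\vec\zeta\,)^2}{2\hbar(t-s)}\right).
\end{equation}
At $t=t_0$ it is proportional to $\exp[-(\vec r-\vec r_0)^2/4\sigma^2+\ii\vec p_0\cdot\vec r/\hbar]$.

From now on states are normalized packets taken at $t=0$. Let $\vec x$ and $\vec v=-\ii\hbar\nabla/m$ be the coordinate and velocity operators. The free Heisenberg coordinate $\vec X(t)=\vec x+t\vec v$ is defined for complex $t$ as well. Differentiation of (\ref{psi}) gives
\begin{equation}\label{eig}
\vec X(s)\,\psi=\vec\zeta\,\psi .
\end{equation}

\subsection{Multipole moments of electromagnetic field}

Let $\vec k$ be a null vector, $\vec k\cdot\vec k=0$. Then $(\vec k\cdot\vec r)^l$ is a harmonic polynomial, and we define
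\begin{equation}
M_l(\vec k,t)=\int(\vec k\cdot\vec r)^l\rho\,d^3r,\qquad
J_l(\vec k,t)=l\int(\vec k\cdot\vec r)^{l-1}\,\vec k\cdot\vec\jmath\;d^3r .
\end{equation}
It is enough to know these values for the vectors
\begin{equation}
\vec k_\theta=(\ii\cos\theta,\ \ii\sin\theta,\ 1)/\sqrt2 ,\qquad |\vec k_\theta|=1,
\end{equation}
since the Fourier coefficients of $(\vec k_\theta\cdot\vec r)^l$ in $\theta$ are nonzero multiples of the $2l+1$ solid harmonics of order $l$, Ref.~\cite{WW}. Thus $M_l$ is equivalent to the term of order $r^{-l-1}$ in the asymptotic expansion of $\varphi$.

In the same way $J_l$ is equivalent to the term of order $r^{-l-1}$ in $\nabla\cdot\vec A$. It is fixed by the magnetic field at the same instant, because far from the packets $\nabla\times\vec B=\nabla(\nabla\cdot\vec A)$. The spin current has zero divergence and does not contribute to $J_l$. By the continuity equation $J_l=\partial_tM_l$.

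For $\vec\zeta\ne0$ the product $\vec k_\theta\cdot\vec\zeta$ is a nonzero trigonometric polynomial of first degree, so it has at most two zeros per period. Therefore, for any finite set of nonzero complex vectors, there is a $\theta$ for which all their products with $\vec k_\theta$ are nonzero. We call such a $\theta$ \emph{generic} for this set.

The operators $\vec k\cdot\vec x$ and $\vec k\cdot\vec v$ commute, their commutator being $\ii\hbar\,\vec k\cdot\vec k/m=0$. So for every polynomial $f(\alpha,\beta)$ the mean value
\begin{equation}
\langle f\rangle=\Big\langle\sum_a f(\vec k\cdot\vec x_a,\ \vec k\cdot\vec v_a)\Big\rangle
\end{equation}
has no ordering ambiguity. Here the sum runs over all electrons. For any dynamics
\begin{equation}\label{snap}
M_l(\vec k,0)=\langle\alpha^l\rangle,\qquad J_l(\vec k,0)=l\,\langle\alpha^{l-1}\beta\rangle ,
\end{equation}
and for free motion
\begin{equation}\label{free}
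M_l(\vec k,t)=\langle(\alpha+t\beta)^l\rangle .
\end{equation}
The last expression is a polynomial in $t$ of degree at most $l$.

\section{Electromagnetic field of $N$ coherent electrons}

\subsection{Wave function of $N$ coherent electrons}

We take $N$ packets $\psi_j$ with parameters $\sigma_j$, $s_j$, $\vec R_j(t)$, $\vec\zeta_j=\vec R_j(s_j)$, and an arbitrary, possibly entangled, unit vector $\chi$ of the $N$ spins. The wave function is
\begin{equation}\label{Psi}
\Psi=\mathcal A\,(\psi_1\otimes\dots\otimes\psi_N\otimes\chi),\qquad
\mathcal A=\sum_\pi\sgn(\pi)\,U_\pi ,
\end{equation}
where $U_\pi$ permutes coordinates and spins together. Our only standing assumption is $\Psi\ne0$.

Let $\Psi_j$ be the sum of the $(N-1)!$ terms of (\ref{Psi}) in which the first electron occupies the packet $\psi_j$. Then $\Psi=\sum_j\Psi_j$. We introduce the weights
\begin{equation}
W_{nj}=N\,\frac{\langle\Psi_n|\Psi_j\rangle}{\langle\Psi|\Psi\rangle}.
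\end{equation}
The operator $\mathcal A$ maps each term of (\ref{Psi}), taken with its sign, to $\Psi$. Hence $\mathcal A\Psi_j=(N-1)!\,\Psi$, and $\sum_{j\in K}\Psi_j\ne0$ for any nonempty set $K$ of indices. It follows that
\begin{equation}\label{pos}
\sum_{n,j\in K}W_{nj}>0 .
\end{equation}

\subsection{Direct and exchange terms of the field}

Since $s_j$ and $\bar s_n$ lie in opposite half-planes, there is a unique complex straight trajectory $\vec R_{nj}(t)=\vec a_{nj}+t\,\vec b_{nj}$ such that
\begin{equation}\label{Rnj}
\vec R_{nj}(s_j)=\vec\zeta_j,\qquad \vec R_{nj}(\bar s_n)=\bar{\vec\zeta}_n .
\end{equation}
If $\vec R_n=\vec R_j$, in particular if $n=j$, then $\vec R_{nj}=\vec R_j$. We call the point $P_{nj}=(\vec k\cdot\vec a_{nj},\ \vec k\cdot\vec b_{nj})$ of the $(\alpha,\beta)$ plane a node. It is the only common zero of the two linear functions
\begin{equation}
h_j=\alpha+s_j\beta-\vec k\cdot\vec\zeta_j,\qquad
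\tilde h_n=\alpha+\bar s_n\beta-\vec k\cdot\bar{\vec\zeta}_n .
\end{equation}

These functions are affine coordinates in the plane. Therefore every polynomial has the form $f=f(P_{nj})+\tilde h_n\,g_1+g_2\,h_j$ with polynomials $g_1$, $g_2$. Substitute the operators of the first electron for $\alpha$ and $\beta$. By (\ref{eig}), $h_j$ annihilates $\Psi_j$, and the adjoint of $\tilde h_n$ annihilates $\Psi_n$. So $\langle\Psi_n|f\,\Psi_j\rangle=f(P_{nj})\langle\Psi_n|\Psi_j\rangle$. All electrons contribute equally, and we obtain
\begin{equation}\label{nodes}
\langle f\rangle=\sum_{n,j}W_{nj}\,f(P_{nj}).
\end{equation}
In particular, for free motion
\begin{equation}\label{charges}
M_l(\vec k,t)=\sum_{n,j}W_{nj}\big(\vec k\cdot\vec R_{nj}(t)\big)^l .
\end{equation}
The multipole moments are exactly those of $N^2$ point charges $e_0W_{nj}$. The direct charges follow the classical trajectories, and the exchange charges follow complex ones.

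One more property will be needed. At the node $P_{11}$ we have
\begin{equation}\label{hval}
h_j=\vec k\cdot\big(\vec R_1(s_j)-\vec R_j(s_j)\big),\qquad
\tilde h_j=\vec k\cdot\big(\vec R_1(\bar s_j)-\vec R_j(\bar s_j)\big).
\end{equation}
A real straight trajectory is determined by its value at one non-real instant. Thus \emph{the vectors in (\ref{hval}) are nonzero whenever $\vec R_j\ne\vec R_1$}. The same holds if the packet $j$ belongs to another state.

\section{Moments of electromagnetic field produced by $N$ coherent electrons}

\subsection{Packets of common width}\label{common}

Let the packets move freely and have the same known $\sigma$ and $t_0$, so that all $s_j=s$. The unknowns are the vectors $\vec\zeta_j=\vec r_j+2\ii\sigma^2\vec p_j/\hbar$.

By (\ref{eig}), the product $\psi_1\otimes\dots\otimes\psi_N\otimes\chi$ is an eigenvector of the operator $\sum_a(\vec k\cdot\vec X_a(s))^l$. This operator commutes with $\mathcal A$, so $\Psi$ is an eigenvector with the same eigenvalue. From (\ref{free}) we get
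\begin{equation}\label{main}
M_l(\vec k,s)=\sum_{j=1}^N(\vec k\cdot\vec\zeta_j)^l .
\end{equation}
The overlaps and the spin state have disappeared. At the complex instant $s$ the moments are those of $N$ equal classical charges at the points $\vec\zeta_j$.

For $l\le N$ the left side of (\ref{main}) is found by polynomial interpolation from any $N+1$ distinct real instants. A convenient choice is
\begin{equation}\label{times}
t_\nu=t_0+\tau\tan\vartheta_\nu,\qquad
\vartheta_\nu=\frac{\pi(\nu-N/2)}{N+1},\qquad \nu=0,\dots,N .
\end{equation}
Indeed, $(1+e^{2\ii\vartheta_\nu})\vec X(t_\nu)=\vec X(s)+e^{2\ii\vartheta_\nu}\vec X(\bar s)$, and $\sum_\nu e^{2\ii q\vartheta_\nu}=0$ for $1\le q\le N$. We multiply the first relation by $\vec k$, raise it to the power $l$ and average over $\nu$:
\begin{equation}\label{interp}
M_l(\vec k,s)=\frac1{N+1}\sum_{\nu=0}^N\big(1+e^{2\ii\vartheta_\nu}\big)^l\,M_l(\vec k,t_\nu).
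\end{equation}

Newton's identities $nE_n=\sum_{l=1}^n(-1)^{l-1}E_{n-l}\,M_l(\vec k_\theta,s)$, with $E_0=1$, now give the polynomial
\begin{equation}\label{poly}
\Lambda(\lambda,\theta)=\sum_{n=0}^N(-1)^nE_n\lambda^{N-n}
=\prod_{j=1}^N\big(\lambda-\vec k_\theta\cdot\vec\zeta_j\big).
\end{equation}
Its roots are $(\zeta_{jz}+\ii\zeta_{jx}\cos\theta+\ii\zeta_{jy}\sin\theta)/\sqrt2$, so their dependence on $\theta$ gives all components of $\vec\zeta_j$.

This factorization is unique. Suppose that two families $\{\vec\zeta_j\}$ and $\{\vec\zeta_j'\}$ give the same $\Lambda$. Take $\theta$ generic for all nonzero differences of these $2N$ vectors. The map $\vec\zeta\mapsto\vec k_\theta\cdot\vec\zeta$ is then one-to-one on their union. Hence the families coincide, with multiplicities.

Now we show that the moments of order $N$ cannot be omitted. Let $N\ge2$, let all spins point along $z$, and put
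\begin{equation}\label{ring}
\vec\zeta_j=\delta\,e^{2\pi\ii j/N}\,(1,\ii,0)/\sqrt2,\qquad \delta>0 .
\end{equation}
These are electrons on a ring with tangential momenta. Up to a common factor the packets are distinct exponential functions of $\vec r$. They are linearly independent, so $\Psi\ne0$.

A rotation about $z$ through an angle $\vartheta$ multiplies each $\vec\zeta_j$ by $e^{-\ii\vartheta}$. For $\vartheta=2\pi/N$ it permutes the packets and changes $\Psi$ by a phase only. Therefore a multipole component with azimuthal number $q$ vanishes unless $N$ divides $q$. For $l<N$ only $q=0$ survives, and such components do not change under any rotation about $z$. The ring turned through $\pi/N$ thus has the same moments of orders $l<N$, although its points lie at the distance $2\delta\sin(\pi/2N)$ from the nearest points (\ref{ring}).

\medskip\noindent
\textbf{Result 1.} \emph{Let $N$ free coherent electrons have common known $\sigma$ and $t_0$. For any spin state and any overlap, the electric multipole moments of orders $l\le N$ at $N+1$ distinct instants determine all pairs $(\vec r_j,\vec p_j)$ up to numbering, by (\ref{main}) and (\ref{poly}). For $N\ge2$ there are two different configurations whose electric and magnetic multipole moments of all orders $l<N$ coincide at all times.}

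\subsection{Accuracy of the reconstruction}

Consider two states of the kind treated in Section~\ref{common}, with the same $\sigma$ and $t_0$ and arbitrary spin states. Let $|\vec\zeta_j|\le L$ and $|\vec\zeta_j'|\le L$. Suppose that at the instants (\ref{times})
\begin{equation}\label{err}
|M_l(\vec k_\theta,t_\nu)-M_l'(\vec k_\theta,t_\nu)|\le\varepsilon L^l
\qquad(1\le l\le N,\ \mbox{all }\theta).
\end{equation}
By (\ref{interp}) the moments at the instant $s$ differ by at most $\varepsilon(2L)^l$. We take $2L$ as the unit of length. The first estimate of Appendix~\ref{App} gives $|\Lambda-\Lambda'|\le4^N\varepsilon$ for $|\lambda|\le1$. At the root $\lambda=\vec k_\theta\cdot\vec\zeta_j$ of $\Lambda$ this means
\[
\prod_{n=1}^N\big|\vec k_\theta\cdot(\vec\zeta_j-\vec\zeta_n')\big|\le4^N\varepsilon .
\]
We take the geometric mean over $\theta$. By the second estimate of Appendix~\ref{App}, the mean of the $n$-th factor is at least $|\vec\zeta_j-\vec\zeta_n'|/4$. In the original units,
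\begin{equation}\label{stab}
\prod_{n=1}^N|\vec\zeta_j-\vec\zeta_n'|\le\varepsilon\,(32L)^N,\qquad
\min_n|\vec\zeta_j-\vec\zeta_n'|\le32\,L\,\varepsilon^{1/N}.
\end{equation}
If the other $N-1$ factors are bounded below, the first inequality makes the error linear in $\varepsilon$.

To test the exponent we return to the two rings. For $l\le N$ they differ only in the components $l=N$, $q=\pm N$. These are $M_N(\vec k_-,t)$, where $\vec k_-=(1,-\ii,0)/\sqrt2$, and its complex conjugate. Since $\vec k_-\cdot\bar{\vec\zeta}_n=0$, conditions (\ref{Rnj}) give $\vec k_-\cdot\vec R_{nj}(t)=\vec k_-\cdot\vec\zeta_j\,(t-\bar s)/(s-\bar s)$. By (\ref{charges}) and (\ref{main}),
\[
M_N(\vec k_-,t)=\pm N\delta^N\left(\frac{t-\bar s}{s-\bar s}\right)^N ,
\]
with opposite signs for the two rings. So for fixed $L$ and $\delta\to0$ we have $\varepsilon=O(\delta^N)$, while the distance between the rings is proportional to $\delta$.

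\medskip\noindent
\textbf{Result 2.} \emph{Condition (\ref{err}) implies (\ref{stab}) for every $j$, and also with the two states interchanged. The bound does not depend on the overlaps or on the spin states. The exponent $1/N$ cannot be increased.}

\subsection{Packets of unknown widths}

Now every packet has its own unknown width and culmination moment. The motion is still free, but no single instant removes the exchange terms. We use instead the fact that the $N^2$ nodes lie on only $N$ lines $h_j=0$.

Let two $N$-electron states have equal moments $M_l$, $l\le3N-2$, at $3N-1$ distinct instants. Then the polynomials (\ref{free}) coincide. Comparing their coefficients, we find $\langle f\rangle=\langle f\rangle'$ for every $f$ of degree at most $3N-2$.

Suppose that some trajectory of the first state, say $\vec R_1$, is absent from the second. Let $K$ be the set of all $j$ with $\vec R_j=\vec R_1$, and put
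\[
f=\prod_{j\notin K}h_j\tilde h_j\ \prod_{j=1}^Nh_j' .
\]
The degree of $f$ is at most $2(N-1)+N=3N-2$. The second product vanishes at all nodes of the second state, so $\langle f\rangle'=0$ by (\ref{nodes}). The first product vanishes at $P_{nj}$ unless both $n$ and $j$ belong to $K$, and in that case $P_{nj}=P_{11}$. Therefore
\[
\langle f\rangle=f(P_{11})\sum_{n,j\in K}W_{nj}.
\]
By (\ref{hval}), each factor of $f(P_{11})$ is the product of $\vec k$ with a nonzero vector. For generic $\theta$ and $\vec k=\vec k_\theta$, inequality (\ref{pos}) gives $\langle f\rangle\ne0$. This is a contradiction. The two states may also be interchanged.

\medskip\noindent
\textbf{Result 3.} \emph{Let $N$ free coherent electrons have arbitrary unknown widths, culmination moments and spin state. The electric multipole moments of orders $l\le3N-2$ at $3N-1$ distinct instants determine the set of classical trajectories $\{\vec R_j(t)\}$.}

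\subsection{Field at a single instant}

Coulomb repulsion changes the time dependence of the moments, but not their values in a given state. So we now use the field at one instant $t=0$ only, and assume only that at this instant the state has the form (\ref{Psi}). The widths, culmination moments and spin state are again unknown.

We call the configuration \emph{non-degenerate} if the points $\vec a_{jj}=\vec R_j(0)$ are distinct and the points $\vec a_{nj}$ with $n\ne j$ are not real. For packets of common width at culmination,
\[
\vec a_{nj}=\frac{\vec r_j+\vec r_n}2+\ii\,\frac{\sigma^2}{\hbar}(\vec p_j-\vec p_n).
\]
In this case the condition means that no two coordinates and no two momenta are equal.

Let two non-degenerate states have equal $M_l(\vec k,0)$ and $J_l(\vec k,0)$ for $l\le2N^2-N$. By (\ref{snap}), $\langle f\rangle=\langle f\rangle'$ for every $f$ of degree at most $2N^2-N$ that is at most linear in $\beta$.

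Suppose again that $\vec R_1$ is absent from the second state. At most one of the points $\vec a_{jj}'$ equals $\vec a_{11}$. We number the second state so that $\vec a_{jj}'\ne\vec a_{11}$ for $j\ne1$, and put
\[
f=h_1'\ \prod_{n=1}^N\prod_{j=2}^N\big(\alpha-\vec k\cdot\vec a_{nj}'\big)
\prod_{(n,j)\ne(1,1)}\big(\alpha-\vec k\cdot\vec a_{nj}\big).
\]
This polynomial is linear in $\beta$, and its degree is $1+N(N-1)+(N^2-1)=2N^2-N$. It vanishes at all nodes of the second state, and at all nodes of the first except possibly $P_{11}$.

At $P_{11}$ each factor is the product of $\vec k$ with a nonzero vector. For $h_1'$ this follows from (\ref{hval}). For the other factors it follows from non-degeneracy and from the numbering. So for generic $\theta$ we have $\langle f\rangle=W_{11}f(P_{11})\ne0$ and $\langle f\rangle'=0$, which is a contradiction.

\medskip\noindent
\textbf{Result 4.} \emph{Among non-degenerate states (\ref{Psi}), the moments $M_l$ and $J_l$ of orders $l\le2N^2-N$ at a single instant determine the coordinates $\vec R_j(0)$ and momenta $\vec p_j$ of all packets, up to numbering. The widths, the spin state and the interaction need not be known.}

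\section{Moments of electromagnetic field produced by coherent electron pair}

We return to the pair of Ref.~\cite{UC}, with common $\sigma$ and $t_0$, and allow any spin state. In the centre of mass frame $\vec\zeta_{1,2}=\pm\vec\zeta$. We write
\[
\vec\zeta=\vec u+\ii\vec w,\qquad \vec u=\vec r_0,\qquad \vec w=\tau\vec p_0/m,\qquad \xi=(t-t_0)/\tau .
\]
The pairs $\pm(\vec r_0,\vec p_0)$ describe the same configuration. With the spin exchange operator $\mathcal P$ we define
\[
S=|\langle\psi_1|\psi_2\rangle|^2=e^{-(u^2+w^2)/\sigma^2},\qquad
\eta=-\langle\chi|\mathcal P|\chi\rangle,\qquad \kappa=\eta S .
\]
The singlet has $\eta=1$, a triplet has $\eta=-1$, and their superpositions give all intermediate values. If $\vec\zeta\ne0$, then $|\kappa|<1$.

Since $\langle\Psi_1|\Psi_1\rangle=\langle\Psi_2|\Psi_2\rangle=1$ and $\langle\Psi_1|\Psi_2\rangle=\kappa$, the four charges in (\ref{charges}) have the following weights and trajectories:
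\begin{equation}\label{four}
\frac1{1+\kappa}\ \mbox{ at }\ \pm(\vec u+\xi\vec w),\qquad\quad
\frac\kappa{1+\kappa}\ \mbox{ at }\ \pm\ii(\vec w-\xi\vec u).
\end{equation}

\subsection{Magnetic moment of coherent electron pair}

We consider the orbital moment $\vec\mu=(e_0/2c)\langle\sum_a\vec x_a\times\vec v_a\rangle$. Use the identity $\vec x\times\vec v=\vec X(\bar s)\times\vec X(s)/(2\ii\tau)$ together with (\ref{eig}). Between $\Psi_n$ and $\Psi_j$ this operator is replaced by $\bar{\vec\zeta}_n\times\vec\zeta_j/(2\ii\tau)$. The latter equals $\vec u\times\vec w/\tau$ for $n=j$ and has the opposite sign for $n\ne j$. Hence
\begin{equation}\label{mu}
\vec\mu=\frac{e_0}{mc}\,\frac{1-\kappa}{1+\kappa}\;\vec r_0\times\vec p_0 .
\end{equation}
The factor $1-\kappa$ is missing from the corresponding expression of Ref.~\cite{UC}.

\subsection{Quadrupole moment of coherent electron pair}

For a symmetric tensor $Y$ put $T[Y]=3Y-(\tr Y)I$. Juxtaposition of vectors denotes their dyadic product. The quadrupole tensor is $D=e_0\int T[\vec r\,\vec r\,]\rho\,d^3r$, and $M_2=\vec k\cdot D\vec k/3e_0$. From (\ref{four}),
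\[
D(t)=\frac{2e_0}{1+\kappa}\,T\big[(\vec u+\xi\vec w)(\vec u+\xi\vec w)-\kappa(\vec w-\xi\vec u)(\vec w-\xi\vec u)\big].
\]
At culmination, with $\vec V=\vec p_0/m$,
\begin{equation}\label{D}
D=\frac{2e_0}{1+\kappa}\,T[\vec r_0\vec r_0-\kappa\tau^2\vec V\vec V],\qquad
\dot D=2e_0\,T[\vec r_0\vec V+\vec V\vec r_0].
\end{equation}
For the singlet the diagonal components of $D$ agree with Ref.~\cite{UC}. The rate $\dot D$ is equivalent to $J_2$ and contains no exchange correction.

For free motion, setting $\xi=\ii$ gives the explicit form of Result~1:
\begin{equation}\label{Z}
Z\equiv\frac1{2e_0}\Big(D+\ii\tau\dot D-\frac{\tau^2}2\ddot D\Big)_{t=t_0}=T[\vec\zeta\,\vec\zeta\,].
\end{equation}
With $Q=\vec\zeta\cdot\vec\zeta$ we have $\tr Z^2=6Q^2$ and $\tr Z^3=6Q^3$. Therefore
\begin{equation}\label{inv}
\vec\zeta\,\vec\zeta=\frac{Z+QI}3,\qquad Q=\frac{\tr Z^3}{\tr Z^2},
\end{equation}
where $Q=0$ if $\tr Z^2=0$. This fixes $\pm\vec\zeta$ at every overlap.

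The tensor $\ddot D$ depends on the dynamics, whereas $D$, $\dot D$ and $\vec\mu$ depend on the state only. We now use these three moments alone.

\emph{Non-central impact.} Let $\vec r_0\times\vec p_0\ne0$. By (\ref{mu}), the direction $\vec e$ of $\vec\mu\ne0$ is normal to $\vec r_0$ and $\vec V$. If $Y\vec e=0$, then $3Y=T[Y]-(\vec e\cdot T[Y]\vec e\,)I$. So $\dot D$ gives the tensor $\vec r_0\vec V+\vec V\vec r_0$, whose determinant in the plane normal to $\vec e$ is $-|\vec r_0\times\vec V|^2$. Comparison with (\ref{mu}) gives $\kappa$ and then the vector $\vec r_0\times\vec V$.

Thus both the symmetric and the antisymmetric part of the dyad $\vec r_0\vec V$ are known. The vectors are fixed up to the scaling $(\lambda\vec r_0,\vec V/\lambda)$. Finally, $D$ gives $\vec r_0\vec r_0-\kappa\tau^2\vec V\vec V$. Its quadratic form on the unit vector $\vec e\,'$ that lies in the plane and is normal to $\vec V$ equals $(\vec e\,'\cdot\vec r_0)^2\ne0$. This fixes $\lambda^2$. Neither $\sigma$ nor $\eta$ has been used.

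\emph{Central impact of a triplet.} Let $\sigma$ be known and $\eta=-1$. The central case is recognized by $\vec\mu=0$. Write $\vec u=u\vec e$ and $\vec w=w\vec e$ with real $u$, $w$. Then
\[
D=2e_0H\,T[\vec e\,\vec e\,],\qquad H=\frac{u^2+Sw^2}{1-S}>0 ,
\]
so $D$ gives $\pm\vec e$ and $H$, and $\dot D$ gives $\gamma=uw/\sigma^2$. Put $d=(u^2-w^2)/\sigma^2$ and $y=(u^2+w^2)/\sigma^2=\sqrt{d^2+4\gamma^2}$. Then
\[
\frac{2H}{\sigma^2}=d+g(y),\qquad g(y)=y\coth\frac y2,\qquad
g'(y)=\frac{\sinh y-y}{\cosh y-1}.
\]
We have $0<g'(y)<1$ for $y>0$, because $e^{-y}>1-y$. Also $y$ changes no faster than $d$ at fixed $\gamma$. Hence $H$ increases strictly with $d$, so $d$ is determined, and $(u+\ii w)^2=\sigma^2(d+2\ii\gamma)$.

\medskip\noindent
\textbf{Result 5.} \emph{For a free pair of known common width and any spin state, $\pm(\vec r_0,\vec p_0)$ is given exactly by (\ref{Z}) and (\ref{inv}). For any interaction, the moments $D$, $\dot D$, $\vec\mu$ at culmination determine $\pm(\vec r_0,\vec p_0)$ in two cases: for $\vec r_0\times\vec p_0\ne0$, with unknown common width and unknown spin state; and for every state known to be a triplet of given width.}

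\subsection{Pairs with equal moments}

The following examples show that the data used above cannot be reduced.

\emph{The moments $D$ and $\vec\mu$ at culmination do not fix the sign of $\vec r_0\cdot\vec p_0$.} Take a plane containing $\vec u$ and $\vec w$. Let $O$ be the reflection that preserves the normal to this plane and one principal axis of $\vec u\vec u-\kappa\vec w\vec w$ in the plane, and reverses the other axis. The change $(\vec u,\vec w)\to(O\vec u,-O\vec w)$ preserves $S$, $D$ and $\vec u\times\vec w$, but reverses $\vec u\cdot\vec w$. So the two moments of Ref.~\cite{UC} do not tell whether the electrons approach or recede.

In the remaining examples the impact is central. By (\ref{four}) the odd moments vanish, and for even $l$
\begin{equation}\label{col}
M_l=\frac{2(\vec k\cdot\vec e\,)^l}{1+\kappa}\Big[(u+\xi w)^l+\kappa\,\ii^l(w-\xi u)^l\Big].
\end{equation}

\emph{For $N=2$ the order $3N-2=4$ in Result~3 is necessary.} Let $w=0$, $t_0=0$, $u>0$ and $0<\eta<1$. Then
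\[
M_2=2(\vec k\cdot\vec e\,)^2\,\frac{u^2}{1+\kappa}\Big(1-\frac{\kappa t^2}{\tau^2}\Big).
\]
Change $\sigma$ slightly, and choose $\kappa'$ and $u'$ so that $\kappa/\tau^2$ and $u^2/(1+\kappa)$ keep their values. By continuity $\eta'=\kappa'/S'$ stays in $(0,1)$, so such a state exists. It has $u'\ne u$ and the same $M_l$ for $l\le3$ at all times.

\emph{For $N=2$ the order $2N^2-N=6$ in Result~4 is necessary.} Fix $\sigma$ and take singlets at culmination with
\[
w^2=\sigma^2\,\frac{\ln(1/\kappa)}{1+\kappa},\qquad u=\sqrt\kappa\,w,\qquad 0<\kappa<1 .
\]
These states are non-degenerate, and $S=\kappa$ as required for a singlet. From (\ref{col}) at $\xi=0$,
\[
M_2=0,\qquad \tau J_2=4uw(\vec k\cdot\vec e\,)^2,\qquad
M_4=2(uw)^2(\vec k\cdot\vec e\,)^4,\qquad J_4=0 .
\]
Thus all $M_l$ and $J_l$ with $l\le5$ depend only on $uw=\sigma^2\sqrt\kappa\,\ln(1/\kappa)/(1+\kappa)$. This positive function tends to zero at both ends of the interval, so it takes every small positive value at least twice. The corresponding momenta differ, since $w^2$ decreases strictly with $\kappa$. The example also shows that the triplet statement of Result~5 fails for the singlet.

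\emph{Non-degeneracy cannot simply be dropped from Result~4.} For $\eta=0$ and $u=0$, all $M_l$ and $J_l$ with $l\ge1$ vanish at culmination, whatever the value of $w$.

\section{Conclusions}

The coordinates and momenta of coherent electrons are determined by their mean electromagnetic field for any number of electrons, any spin state and any overlap. The multipole moments are those of $N^2$ point charges on straight trajectories. For packets of common width the exchange charges cancel at the instant $t_0+2\ii m\sigma^2/\hbar$, and the classical inversion formulae become exact. Exchange then costs nothing in multipole order: order $N$ is both sufficient and necessary. Unknown widths raise the required order by less than a factor of three.

Results 1--3 and formula (\ref{inv}) assume free motion between the measurements. Result~4 and the instantaneous part of Result~5 hold with the Coulomb interaction, provided the state is of the form (\ref{Psi}) when the field is measured. Results 3 and 4 are uniqueness statements without error bounds. We have shown that their orders are the least possible for the pair, and we do not know whether this is so for $N\ge3$.

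\appendix
\section{Two estimates}\label{App}

\emph{Coefficients through power sums.} Let $\lambda_j$ and $\lambda_j'$, $j=1,\dots,N$, lie in the unit disc. Let their power sums $\Sigma_l$ and $\Sigma_l'$ differ by at most $\varepsilon$ for $l\le N$. For $0\le b\le1$ consider the power series
\[
F_b(z)=\exp\Big(-\sum_{l=1}^N\big(b\,\Sigma_l+(1-b)\Sigma_l'\big)\frac{z^l}l\Big).
\]
Up to the power $z^N$, the series $F_1$ and $F_0$ coincide with $\prod_j(1-\lambda_jz)$ and $\prod_j(1-\lambda_j'z)$. Their coefficients are $(-1)^nE_n$ and $(-1)^nE_n'$.

Since $|b\,\Sigma_l+(1-b)\Sigma_l'|\le N$, the coefficients of $F_b$ are bounded in modulus by those of $(1-z)^{-N}$. The coefficients of $\partial_bF_b$ are then bounded by those of $\varepsilon z(1-z)^{-N-1}$. We integrate over $b$ and add the coefficients up to $z^N$:
\[
\sum_{n=1}^N|E_n-E_n'|\le\varepsilon\binom{2N}{N-1}\le4^N\varepsilon .
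\]
Hence $|\Lambda-\Lambda'|\le4^N\varepsilon$ for $|\lambda|\le1$.

\emph{Geometric mean of a projection.} With $z=e^{\ii\theta}$ we have $z\,\vec k_\theta\cdot\vec\zeta=c_0+c_1z+c_2z^2$, where
\[
c_0=\frac{\ii(\zeta_x+\ii\zeta_y)}{2\sqrt2},\qquad c_1=\frac{\zeta_z}{\sqrt2},\qquad
c_2=\frac{\ii(\zeta_x-\ii\zeta_y)}{2\sqrt2}.
\]
Let $G$ be the geometric mean of $|\vec k_\theta\cdot\vec\zeta\,|$ over $\theta$. By Jensen's formula, $G$ is the modulus of the leading nonzero coefficient multiplied by the moduli of the roots outside the unit circle. Vieta's formulae then give $|c_0|\le G$, $|c_1|\le2G$ and $|c_2|\le G$, which is Mahler's inequality, Ref.~\cite{Ma}. Therefore
\[
|\vec\zeta\,|^2=4|c_0|^2+2|c_1|^2+4|c_2|^2\le16\,G^2,\qquad G\ge|\vec\zeta\,|/4 .
\]

\begin{thebibliography}{99}
\bibitem{UC} C.V. Usenko, N.O. Cherkashyna, Coherent electron pair. Electromagnetic field, arXiv:quant-ph/0701180.
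\bibitem{CU} N.O. Cherkashyna, C.V. Usenko, Vanishing of electron pair recession at central impact, arXiv:quant-ph/0607004.
\bibitem{FS} H. Feldmeier, J. Schnack, Molecular dynamics for fermions, Rev. Mod. Phys. 72 (2000) 655.
\bibitem{HILL} T.H. Hansson, S.B. Isakov, J.M. Leinaas, U. Lindstr\"om, Classical phase space and statistical mechanics of identical particles, arXiv:quant-ph/0003121.
\bibitem{KZ} D. Karlovets, A. Zhevlakov, Intrinsic multipole moments of the non-Gaussian wave packets, arXiv:1811.01932.
\bibitem{YWC} Y. Yang, C. Weitenberg, N.R. Cooper, Phase-space signatures of correlated quantum many-body states, arXiv:2611.03112.
\bibitem{EH} A. El Badia, T. Ha-Duong, An inverse source problem in potential analysis, Inverse Problems 16 (2000) 651.
\bibitem{NA} T. Nara, S. Ando, A projective method for an inverse source problem of the Poisson equation, Inverse Problems 19 (2003) 355.
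\bibitem{Ohe} T. Ohe, Real-time reconstruction of moving point/dipole wave sources from boundary measurements, arXiv:1904.06088.
\bibitem{Des} G.A. Deschamps, Gaussian beam as a bundle of complex rays, Electron. Lett. 7 (1971) 684.
\bibitem{DG} P.D. Drummond, C.W. Gardiner, Generalised P-representations in quantum optics, J. Phys. A 13 (1980) 2353.
\bibitem{Ri} Th. Richter, Determination of field correlation functions from measured quadrature component distributions, Phys. Rev. A 53 (1996) 1197.
\bibitem{Wu} A. W\"unsche, Tomographic reconstruction of the density operator from its normally ordered moments, Phys. Rev. A 54 (1996) 5291.
\bibitem{WW} E.T. Whittaker, G.N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927, Ch. XVIII.
\bibitem{Ma} K. Mahler, An application of Jensen's formula to polynomials, Mathematika 7 (1960) 98.
\end{thebibliography}

\end{document}
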